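\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Hypergeometric local systems from a single vanishing cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof that an irreducible hypergeometric local system defined over the rational numbers is the top weight piece of the primitive compactly supported cohomology of the family attached to its gamma vector.
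Abdelraouf and Gugiatti proved this under a monodromy assumption, which they verified for fibres of dimension one or of even dimension.
The proof given here needs no such assumption and treats all dimensions at once.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix $n\geq 1$ and rational numbers $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ such that no difference $\alpha_i-\beta_j$ is an integer. The solutions of the hypergeometric operator
\[
\prod_{i=1}^n(\theta+\beta_i-1)-t\prod_{i=1}^n(\theta+\alpha_i), \qquad \theta=t\frac{d}{dt},
\]
form an irreducible local system $\HH$ of rank $n$ on $U\coloneqq\PP^1\setminus\{0,1,\infty\}$. Suppose that $\HH$ is defined over $\QQ$. Then one can write
\begin{equation}\label{eq:Q}
Q(x)\coloneqq\frac{\prod_{j=1}^n(x-e^{2\pi i\alpha_j})}{\prod_{j=1}^n(x-e^{2\pi i\beta_j})}
=\frac{\prod_{\gamma_j<0}(x^{-\gamma_j}-1)}{\prod_{\gamma_j>0}(x^{\gamma_j}-1)}
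\end{equation}
for a \emph{gamma vector} $\gamma=(\gamma_1,\dots,\gamma_l)$, that is, a vector of nonzero integers with sum $0$ and greatest common divisor $1$. We fix any such $\gamma$; pairs of opposite entries are allowed. Note that $Q\neq1$, and hence $l\geq3$.

Let $\TT\subset\PP^{l-1}$ be the torus on which all the homogeneous coordinates $z_1,\dots,z_l$ are nonzero, and let $L\subset \PP^{l-1}$ be the hyperplane $z_1+\dots+z_l=0$. Put
\[
\mu\coloneqq\prod_{j=1}^l\Big(\frac{z_j}{\gamma_j}\Big)^{\gamma_j}\colon\TT\to\CC^\times,
\qquad Z\coloneqq L\cap\TT,\qquad \pi\coloneqq\mu_{|Z}.
\]
The fibre $Z_t\coloneqq\pi^{-1}(t)$ is a hypersurface of dimension $\kappa\coloneqq l-3$ in $\TT_t\coloneqq\mu^{-1}(t)\simeq(\CC^\times)^{\kappa+1}$. Write $\pi_U$ for the restriction of $\pi$ over $U$. The kernels of the Gysin maps,
\[
PH^\kappa_c(Z_t,\CC)\coloneqq\ker\big(H^\kappa_c(Z_t,\CC)\to H^{\kappa+2}_c(\TT_t,\CC)\big),\qquad t\in U,
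\]
form a local system $PR^\kappa\pi_{U!}\CC$, which carries a weight filtration $W$. We prove:

\begin{thm}\label{thm:main}
For every $\gamma$ as above, there is an isomorphism of local systems on $U$
\begin{equation}\label{eq:main}
\HH\simeq\gr^W_\kappa PR^\kappa\pi_{U!}\CC .
\end{equation}
\end{thm}

Since $\HH$ has non-trivial local monodromy at $t=1$, so does every local system of which it is a subquotient. Hence:

\begin{cor}\label{cor:monodromy}
For every $\gamma$ as above, $R^\kappa\pi_{U!}\QQ$ has non-trivial local monodromy at $t=1$.
\end{cor}

Abdelraouf and Gugiatti obtain \eqref{eq:main} assuming the conclusion of Corollary \ref{cor:monodromy} \cite[Theorem 1.1]{AG}. They verify this assumption when $\kappa=1$ or $\kappa$ is even \cite[Theorem 1.2]{AG}, and leave the case of odd $\kappa>1$ as a problem. Theorem \ref{thm:main} thus contains both of their theorems and settles the remaining case.

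\subsection{Motivation and relation to other works}
The isomorphism \eqref{eq:main} gives an explicit geometric origin for the variation of Hodge structure on $\HH$, whose Hodge numbers were determined by Fedorov \cite{Fedorov}. The family $(Z,\pi)$ also underlies the point counts of Beukers, Cohen and Mellit \cite{BCM} and the theory of hypergeometric motives \cite{RRV}.

Corti and Golyshev \cite{CG} proved \eqref{eq:main} for the gamma vectors of well-formed weighted projective spaces. This is extended in \cite[Section 4]{AG} to all gamma vectors with a single negative or a single positive entry. For the related monomial deformations of Fermat hypersurfaces, hypergeometric descriptions of the cohomology have been obtained with $\ell$-adic sheaves or $\mathcal D$-modules by Katz \cite{Katz}, Casta\~no Dom\'inguez \cite{CD} and Negishi \cite{Negishi}, among others.

The closest work to ours is \cite{AG}. There, Batyrev's description of the cohomology by differential forms \cite{Batyrev} is combined with GKZ systems to produce reducible hypergeometric equations. An analysis of the weight filtration locates the irreducible factor, and a formula of Rodriguez Villegas for Hodge numbers \cite{RV} shows that the two sides of \eqref{eq:main} have equal rank. The monodromy assumption is treated separately; for curves this involves an irreducibility theorem that depends on the classification of finite simple groups.

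Our proof uses none of these steps, and the equality of ranks becomes a consequence. It shares with \cite{AG} the use of a toric compactification, of the node of $Z_1$, and of Levelt's rigidity theorem. We also take from \cite[Section 5.3]{AG} the remark that constituents with trivial monodromy at $1$ contribute the same eigenvalues at $0$ and at $\infty$.

The other techniques are classical. The irreducibility argument is Lefschetz's argument for the vanishing cohomology of a pencil, see \cite{Lamotke} or \cite[Vol.~II, Chapter 3]{Voisin}. The evaluation of A'Campo's formula on a toric resolution goes back to Varchenko \cite{Varchenko}. The three special fibres of pencils such as $(Z,\pi)$ were studied from a symplectic point of view in \cite{DKK}.

\subsection{Sketch of the proof}
We extend $\pi$ to a projective morphism $f\colon X\to\PP^1$, including the fibres over $0$ and $\infty$. Over $\CC^\times$, it has a single critical point, with vanishing cycle $\delta$. Let $\VV$ be the right-hand side of \eqref{eq:main}. We establish two facts. First, $\VV$ is spanned by the monodromy orbit of $\delta$; this is the Lefschetz hyperplane theorem for $Z\subset\TT$. Second, the ratio of the characteristic polynomials of $\VV$ at $\infty$ and at $0$ is $Q$; this is A'Campo's formula, in which each hyperplane $z_j=0$ contributes one factor of \eqref{eq:Q}.

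Since $Q\neq1$, the second fact forces the monodromy at $1$ to be non-trivial. The first makes $\VV$ irreducible, and Levelt's theorem then identifies $\VV$ with $\HH$.

\subsection*{Structure of the paper}
Section \ref{sec:families} states the general topological theorems that we use. Section \ref{sec:set-up} recalls Levelt's theorem and constructs $X$. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Topology of families of varieties}\label{sec:families}
From now on, homology and cohomology have complex coefficients, and $\chi$ denotes the Euler characteristic. We recall three classical results.

\begin{thm}[{Zariski, Hamm--L\^e \cite{HL}; see also \cite[Part II, Section 1.2]{GM}}]\label{thm:HL}
Let $D\subset\PP^N$ be a hypersurface, with $N\geq2$. For a general hyperplane $\Lambda$, the pair $(\PP^N\setminus D,\Lambda\setminus D)$ is $(N-1)$-connected.
\end{thm}

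Near a nondegenerate critical point, a holomorphic function of $\kappa+1$ variables has the form $c+u_0^2+\dots+u_\kappa^2$. For small $\varepsilon>0$, the real points of the fibre over $c+\varepsilon$ form the \emph{vanishing sphere}, which bounds the real ball $\sum u_i^2\leq\varepsilon$. A \emph{vanishing cycle} is the class of such a sphere, transported along a path of regular values.

\begin{thm}[{Picard--Lefschetz; see \cite[Sections 5 and 6]{Lamotke}}]\label{thm:PL}
Let $g$ be a proper holomorphic map from a complex manifold $Y$ of dimension $\kappa+1$ to a disc. Suppose that $g$ has finitely many critical points, all nondegenerate and lying in distinct fibres. Let $Y_s$ be a smooth fibre, with intersection form $\langle\cdot,\cdot\rangle$. Then:
\begin{enumerate}
\item The kernel of $H_\kappa(Y_s)\to H_\kappa(Y)$ is spanned by vanishing cycles.
\item The monodromy around a critical value is trivial on $H_i(Y_s)$ for $i\neq\kappa$. On $H_\kappa(Y_s)$ it is $a\mapsto a\pm\langle a,\delta\rangle\delta$, where $\delta$ is the corresponding vanishing cycle.
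\end{enumerate}
\end{thm}

\begin{thm}[{A'Campo \cite{ACampo}; for proper families see also \cite[Section 2]{Nicaise}}]\label{thm:AC}
Let $Y$ be smooth and projective, and let $g\colon Y\to\PP^1$ be a morphism. Suppose that the fibre over $c\in\PP^1$ is a divisor $\sum_a m_aE_a$, where $m_a>0$ and the $E_a$ are smooth and cross normally. Put $E_a^*\coloneqq E_a\setminus\bigcup_{b\neq a}E_b$. Then the monodromy $h$ around $c$ of a nearby fibre $Y_s$ satisfies
\[
\prod_i\det\big(x-h\mid H^i(Y_s)\big)^{(-1)^i}=\prod_a(x^{m_a}-1)^{\chi(E_a^*)}.
\]
\end{thm}

Neither $Y$ nor the $E_a$ need be connected. The same formula holds for $h^{-1}$, because the set of roots of $x^m-1$ is stable under inversion.

\section{Set up}\label{sec:set-up}

\subsection{Hypergeometric local systems}
Let $\LL$ be a local system on $U$. Denote by $h_0,h_1,h_\infty$ its monodromy operators along standard loops around $0,1,\infty$, so that $h_\infty h_1h_0=\mathrm{id}$. Extending the terminology of \cite{RRV}, we call
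\[
Q_\LL(x)\coloneqq\frac{\det(x-h_\infty)}{\det(x-h_0^{-1})}
\]
the \emph{family parameter} of $\LL$. It is multiplicative in short exact sequences, and
\begin{equation}\label{eq:unramified}
h_1=\mathrm{id}\quad\Longrightarrow\quad Q_\LL=1 .
\end{equation}
An operator $h$ is a \emph{pseudoreflection} if $h-\mathrm{id}$ has rank one. For $\HH$, the operator $h_1$ is a pseudoreflection and $Q_\HH=Q$ \cite[Sections 2 and 3]{BH}.

\begin{thm}[{Levelt; see \cite[Proposition 3.3 and Theorem 3.5]{BH}}]\label{thm:Levelt}
Let $\LL$ be an irreducible local system on $U$ for which $h_1$ is a pseudoreflection. Then $\det(x-h_\infty)$ and $\det(x-h_0^{-1})$ are coprime, and two such local systems with the same pair of polynomials are isomorphic. In particular, if $Q_\LL=Q$, then $\LL\simeq\HH$.
\end{thm}

\subsection{A compactification of the pair $(Z,\pi)$}
Choose a smooth projective toric variety $M$ with torus $\TT$ such that the identity of $\TT$ extends to a morphism $\sigma\colon M\to\PP^{l-1}$ and $\mu$ extends to a morphism $\mu\colon M\to\PP^1$. For instance, normalise the closure of the graph of $\mu$ in $\PP^{l-1}\times\PP^1$ and take a projective toric resolution \cite[Section 11.1]{CLS}. Note that $\sigma^{-1}(\TT)=\TT$. Put
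\[
X\coloneqq\sigma^{-1}(L),\qquad f\coloneqq\mu_{|X}\colon X\to\PP^1,\qquad p\coloneqq[\gamma_1:\dots:\gamma_l]\in Z_1 .
\]

\begin{lem}\label{lem:X}
The following hold:
\begin{enumerate}
\item $X$ is smooth and transverse to every $\TT$-orbit $O\subset M$. In particular, $X\setminus Z$ is a simple normal crossing divisor in $X$.
\item Over $\CC^\times$, the restriction of $f$ to each stratum $X\cap O$ is a submersion away from $p$.
\item The point $p$ is a nondegenerate critical point of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in X\cap O$, and write $\sigma(y)=[\xi_1:\dots:\xi_l]$ with $\xi_k=1$ for some $k$. Near $y$, the hypersurface $X$ is cut out by $F\coloneqq\sigma^*(\sum_jz_j/z_k)$. For $v\in\CC^l$, the curve $s\mapsto[e^{sv_1}:\dots:e^{sv_l}]\cdot y$ has a velocity $v_y\in T_yO$ at $s=0$. Since $\sum_j\xi_j=0$, equivariance gives
\[
dF(v_y)=\sum_j\xi_jv_j,\qquad\text{and}\qquad
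d\mu(v_y)=\mu(y)\sum_j\gamma_jv_j\quad\text{if }\mu(y)\in\CC^\times .
\]
The first linear form in $v$ is nonzero, which proves (1). The two forms are independent unless $\xi$ is proportional to $\gamma$, that is, unless $y=p$. This proves (2).

Near $p$, write $z_j=\gamma_j(1+w_j)$ with $w_l=0$. Then $Z$ is given by $\sum_j\gamma_jw_j=0$, and on $Z$
\[
\log f=\sum_j\gamma_j\log(1+w_j)=-\tfrac12q(w)+O(|w|^3),\qquad q(w)\coloneqq\sum_j\gamma_jw_j^2 .
\]
The form $q$ is nondegenerate on $\CC^l$ and $\mathbf 1=(1,\dots,1)$ is isotropic. So the radical of $q$ on $\mathbf 1^\perp=\{\sum_j\gamma_jw_j=0\}$ is $\CC\mathbf 1$. The condition $w_l=0$ defines a complement to this radical, which proves (3).
\end{proof}

Write $X_t\coloneqq f^{-1}(t)$. By Lemma \ref{lem:X} and Ehresmann's theorem for normal crossing pairs, the pairs $(X_t,Z_t)$ form a locally trivial family over $U$.

\subsection{The top weight piece}
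For $t\in U$, let $\iota\colon Z_t\to X_t$ be the inclusion, and put
\[
V_t\coloneqq\iota_*\big(PH^\kappa_c(Z_t)\big)\subset H^\kappa(X_t).
\]
These spaces form a local system $\VV$ on $U$.

\begin{lem}\label{lem:V}
We have $\VV\simeq\gr^W_\kappa PR^\kappa\pi_{U!}\CC$, and the intersection form of $X_t$ is nondegenerate on $V_t$.
\end{lem}

\begin{proof}
Consider the exact sequence of mixed Hodge structures \cite[Section 8]{Deligne}
\[
H^{\kappa-1}(X_t\setminus Z_t)\to H^\kappa_c(Z_t)\xrightarrow{\ \iota_*\ }H^\kappa(X_t).
\]
The first term has weights at most $\kappa-1$, as $X_t\setminus Z_t$ is compact, and the last is pure of weight $\kappa$. Hence the middle term has weights at most $\kappa$, and $\ker\iota_*=W_{\kappa-1}$. So $\iota_*$, which commutes with monodromy, identifies $\gr^W_\kappa PH^\kappa_c(Z_t)$ with $V_t$. Moreover, $V_t$ is a Hodge substructure of $H^\kappa(X_t)$.

Let $\eta$ be the class of an ample line bundle on $M$. It restricts to zero on $\TT$, because $\operatorname{Pic}\TT=0$. Thus $\eta\cup\iota_*a=\iota_*(\iota^*\eta\cup a)=0$ for all $a\in H^\kappa_c(Z_t)$. By the Hodge--Riemann relations \cite[Vol.~I, Section 6.3]{Voisin}, the intersection form polarises, up to sign, every Hodge substructure of $H^\kappa(X_t)$ killed by $\eta$. In particular, it is nondegenerate on $V_t$.
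\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Fix the base point $t=1+\varepsilon$, with $\varepsilon>0$ small, and identify $H^\kappa(X_t)$ with $H_\kappa(X_t)$ by Poincar\'e duality. Let $\delta\in H_\kappa(X_t)$ be the class of the vanishing sphere at $p$. By Lemma \ref{lem:X} and Theorem \ref{thm:PL}(2), the monodromy $h_1$ along a small circle around $1$ is trivial on $H^i(X_t)$ for $i\neq\kappa$, and
\begin{equation}\label{eq:PL}
h_1(a)=a\pm\langle a,\delta\rangle\delta\qquad\text{for }a\in H^\kappa(X_t).
\end{equation}
We do not assume that $\delta\neq0$. The theorem rests on two propositions, proved in Sections \ref{sec:orbit} and \ref{sec:parameter}.

\begin{prop}\label{prop:orbit}
The space $V_t$ is the span of the orbit of $\delta$ under $\pi_1(U,t)$.
\end{prop}

\begin{prop}\label{prop:parameter}
The family parameter of $\VV$ is $Q$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
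Since $Q_\VV=Q\neq1$, the operator $h_1$ is non-trivial on $V_t$ by \eqref{eq:unramified}. By \eqref{eq:PL}, it is a pseudoreflection of $V_t$.

Let $V'\subset V_t$ be a nonzero invariant subspace. By Lemma \ref{lem:V} and Proposition \ref{prop:orbit}, there are $a\in V'$ and $g\in\pi_1(U,t)$ with $\langle a,g\delta\rangle\neq0$. Replacing $a$ by $g^{-1}a$, we may assume that $\langle a,\delta\rangle\neq0$. Then $\delta\in V'$ by \eqref{eq:PL}, so $V'=V_t$ by Proposition \ref{prop:orbit}.

Thus $\VV$ is irreducible, and $\VV\simeq\HH$ by Theorem \ref{thm:Levelt}. By Lemma \ref{lem:V}, this is \eqref{eq:main}.
\end{proof}

\subsection{The orbit of the vanishing cycle}\label{sec:orbit}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Let $\widetilde\TT$, $\widetilde Z$, $\widetilde X$ be the pullbacks of $\TT$, $Z$, $f^{-1}(\CC^\times)$ along the covering $\CC\to\CC^\times$, $s\mapsto e^{2\pi is}$. We regard $\TT_t$, $Z_t$, $X_t$ as their fibres over the lift of $t$ close to $0$. Since $\gcd(\gamma_1,\dots,\gamma_l)=1$, the map $\mu$ is the second projection of a splitting $\TT\simeq\TT_t\times\CC^\times$. Hence $\widetilde\TT\simeq\TT_t\times\CC$.

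A general hyperplane of $\PP^{l-1}$ is a translate of $L$ by an element of $\TT$. So, by Theorem \ref{thm:HL}, the pair $(\TT,Z)$ is $(\kappa+1)$-connected. By homotopy lifting, so is its covering $(\widetilde\TT,\widetilde Z)$. Therefore the map $H_\kappa(\widetilde Z)\to H_\kappa(\widetilde\TT)=H_\kappa(\TT_t)$ is injective. Under Poincar\'e duality, the Gysin map and $\iota_*$ are the maps induced in homology by the inclusions of $Z_t$ in $\TT_t$ and in $X_t$. We obtain
\begin{equation}\label{eq:kernel}
PH^\kappa_c(Z_t)=\ker\big(H_\kappa(Z_t)\to H_\kappa(\TT_t)\big)=\ker\big(H_\kappa(Z_t)\to H_\kappa(\widetilde Z)\big).
\end{equation}

The vanishing sphere lies in $Z_t$ and bounds a ball close to $p$ in $Z$. This ball lifts to $\widetilde Z$, so $\delta\in V_t$ by \eqref{eq:kernel}. Being invariant, $V_t$ contains the orbit of $\delta$.

Conversely, by \eqref{eq:kernel}, any class $a\in V_t$ maps to zero in $H_\kappa(\widetilde X)$. As chains are compact, it already vanishes in the part of $\widetilde X$ over a large disc. By Theorem \ref{thm:PL}(1), $a$ is a linear combination of vanishing cycles of the proper map $\widetilde X\to\CC$. The critical points of this map are the lifts of $p$, one over each integer. Projecting paths from $\CC\setminus\ZZ$ to $U$, we see that each of these vanishing cycles lies, up to sign, in the orbit of $\delta$.
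\end{proof}

\subsection{The family parameter}\label{sec:parameter}
For a nonzero integer $m$, put $c_m\coloneqq(x^{|m|}-1)^{-\sgn m}$, so that $Q=\prod_{j}c_{\gamma_j}$.

\begin{proof}[Proof of Proposition \ref{prop:parameter}]
Let $D_\rho$, $\rho\in R$, be the toric prime divisors of $M$. Let $O_\rho$ be the dense orbit of $D_\rho$, let $m_\rho\in\ZZ$ be the order of $\mu$ along $D_\rho$, and put $R_0\coloneqq\{\rho\in R: m_\rho=0\}$. For $J\subset R_0$ and $\rho\notin R_0$, define
\[
X^J\coloneqq X\cap\bigcap_{\tau\in J}D_\tau,\qquad
D_\rho^*\coloneqq D_\rho\setminus\bigcup_{\tau\notin R_0,\ \tau\neq\rho}D_\tau .
\]
By Lemma \ref{lem:X}, the variety $X^J$ is smooth and projective, the restriction of $f$ to $X^J$ is a submersion over $U$, and its divisor $\sum_{\rho\notin R_0}m_\rho(X^J\cap D_\rho)$ has simple normal crossings. Let $\zeta_J$ be the product over $i$ of the family parameters of the local systems $H^i(X^J\cap X_t)$, with exponents $(-1)^i$. Theorem \ref{thm:AC}, applied at $\infty$ and at $0$, gives
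\begin{equation}\label{eq:zetaJ}
\zeta_J=\prod_{\rho\notin R_0}c_{m_\rho}^{\ \chi(X^J\cap D_\rho^*)} .
\end{equation}

We evaluate the left-hand side using \eqref{eq:unramified}. If $J\neq\emptyset$, then $p\notin X^J$, so $X^J$ is a fibre bundle over all of $\CC^\times$ by Lemma \ref{lem:X}(2). Hence $\zeta_J=1$. If $J=\emptyset$, then $X^J=X$. The operator $h_1$ is trivial on $H^i(X_t)$ for $i\neq\kappa$. It is also trivial on $H^\kappa(X_t)/V_t$, by \eqref{eq:PL} and since $\delta\in V_t$. Hence $\zeta_\emptyset=Q_\VV^{(-1)^\kappa}$. Now $O_\rho=D_\rho^*\setminus\bigcup_{\tau\in R_0}D_\tau$, so \eqref{eq:zetaJ} and inclusion--exclusion yield
\begin{equation}\label{eq:zeta}
Q_\VV^{(-1)^\kappa}=\prod_{J\subset R_0}\zeta_J^{(-1)^{|J|}}=\prod_{\rho\notin R_0}c_{m_\rho}^{\ \chi(X\cap O_\rho)} .
\end{equation}

If $\sigma$ contracts $D_\rho$, then $O_\rho\to\sigma(O_\rho)$ is a bundle whose fibre is a torus of positive dimension. As $X\cap O_\rho$ is the restriction of this bundle to $L\cap\sigma(O_\rho)$, we have $\chi(X\cap O_\rho)=0$.

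The remaining $D_\rho$ are the strict transforms of the $l$ hyperplanes $z_j=0$. For the $j$th one, $m_\rho=\gamma_j$, and $\sigma$ identifies $X\cap O_\rho$ with $\Pi_\kappa$, where
\[
\Pi_k\coloneqq\{u\in(\CC^\times)^{k+1}:1+u_1+\dots+u_{k+1}=0\}.
\]
The variety $\Pi_0$ is a point, and forgetting $u_{k+1}$ gives $\Pi_k\simeq(\CC^\times)^k\setminus\Pi_{k-1}$ for $k\geq1$. Hence $\chi(\Pi_k)=(-1)^k$, and \eqref{eq:zeta} becomes $Q_\VV=\prod_jc_{\gamma_j}=Q$.
\end{proof}

We close with an example and a remark.

\begin{example}
Let $\gamma=(-2,-2,1,1,1,1)$. The fibres are threefolds, and $\gamma$ has at least two entries of each sign, so the unconditional results of \cite{AG} do not apply. Here $Q=(x+1)^2/(x-1)^2$. By Theorem \ref{thm:main}, $\gr^W_3PR^3\pi_{U!}\CC$ has rank two and is the local system of the Legendre equation, with $\alpha=(\frac12,\frac12)$ and $\beta=(1,1)$.
\end{example}

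\begin{rem}
For even $\kappa$, one has $\langle\delta,\delta\rangle=\pm2$, so the non-triviality of $h_1$ can be seen near the node. For odd $\kappa$, one has $\langle\delta,\delta\rangle=0$, and the question is global. The proof above answers it by comparing the fibres over $0$ and $\infty$, which is why the parity of $\kappa$ plays no role.
\end{rem}

\begin{thebibliography}{BCM15}

\bibitem[AG26]{AG}
A.~Abdelraouf and G.~Gugiatti, \emph{Geometric realisation of hypergeometric local systems}, arXiv:2602.14204 (2026).

\bibitem[A'C75]{ACampo}
N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem[Bat93]{Batyrev}
V.~V.~Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. \textbf{69} (1993), 349--409.

\bibitem[BCM15]{BCM}
F.~Beukers, H.~Cohen, and A.~Mellit, \emph{Finite hypergeometric functions}, Pure Appl. Math. Q. \textbf{11} (2015), 559--589.

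\bibitem[BH89]{BH}
F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[CD15]{CD}
A.~Casta\~no Dom\'inguez, \emph{Dwork families and $\mathcal D$-modules}, arXiv:1512.08390 (2015).

\bibitem[CG11]{CG}
A.~Corti and V.~Golyshev, \emph{Hypergeometric equations and weighted projective spaces}, Sci. China Math. \textbf{54} (2011), 1577--1590.

\bibitem[CLS11]{CLS}
D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

\bibitem[Del74]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge. III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[DKK12]{DKK}
C.~Diemer, L.~Katzarkov, and G.~Kerr, \emph{Symplectomorphism group relations and degenerations of Landau--Ginzburg models}, arXiv:1204.2233 (2012).

\bibitem[Fed18]{Fedorov}
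R.~Fedorov, \emph{Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles}, Int. Math. Res. Not. IMRN (2018); arXiv:1505.01704.

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HL73]{HL}
H.~A.~Hamm and L\^e D\~ung Tr\'ang, \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 317--355.

\bibitem[Kat09]{Katz}
N.~M.~Katz, \emph{Another look at the Dwork family}, Algebra, arithmetic, and geometry: in honor of Yu.~I.~Manin, Vol.~II, Progr. Math., vol.~270, Birkh\"auser, 2009, 89--126.

\bibitem[Lam81]{Lamotke}
K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981), 15--51.

\bibitem[Neg26]{Negishi}
R.~Negishi, \emph{GKZ systems and Gauss--Manin connections of families of projective hypersurfaces}, arXiv:2610.33602 (2026).

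\bibitem[Nic13]{Nicaise}
J.~Nicaise, \emph{Geometric criteria for tame ramification}, Math. Z. \textbf{273} (2013), 839--868; arXiv:0910.3812.

\bibitem[RRV22]{RRV}
D.~P.~Roberts and F.~Rodriguez Villegas, \emph{Hypergeometric motives}, Notices Amer. Math. Soc. \textbf{69} (2022), 914--929.

\bibitem[RV19]{RV}
F.~Rodriguez Villegas, \emph{Mixed Hodge numbers and factorial ratios}, arXiv preprint (2019).

\bibitem[Var76]{Varchenko}
A.~N.~Varchenko, \emph{Zeta-function of monodromy and Newton's diagram}, Invent. Math. \textbf{37} (1976), 253--262.

\bibitem[Voi02]{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I, II}, Cambridge University Press, 2002 and 2003.

\end{thebibliography}
\end{document}
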